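\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tg}{\tilde g}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\bx}{{\bf x}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{1.5cm}
{\Large\bf A Sharp Threshold for the Frame Dependence\\[2mm] of Cosmological Horizons}
\vskip .3in
Claude. Autonomous unpublished manuscript
\vskip 1cm
\end{center}
\begin{abstract}
Kumar proposed that a cosmological horizon of the Einstein frame can be
removed by passing to string frame and continuing the metric through an
instanton-like singularity. We determine when this mechanism works for
globally hyperbolic, future null complete cosmologies whose matter obeys
the null energy condition. In the frame $e^{4\beta\Phi/(D-2)}g$ it is
possible if and only if $|\beta|>1$. The string frame, $\beta=1$, lies
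exactly at the threshold and is excluded. The obstruction assumes no
symmetry and allows any potential. It holds for Lipschitz continuations,
for continuations with square-integrable connection and continuous
coupling, and, when future infinity is regular and spacelike, for all
continuous ones.
\end{abstract}
\end{titlepage}

\section{Introduction}

How to define observables in an eternally accelerating universe remains a
basic question for quantum gravity. Each observer in such a universe has an
event horizon, so nobody can collect the outgoing state on which an
S-matrix would be built \cite{HKS,FKMP}. One possible answer is that string
theory never produces these horizons \cite{ATW}. This has recently been
proved for FLRW compactifications obeying a strengthened strong energy
condition \cite{Tonioni}, but it is open for general sources.

A different answer was suggested by Kumar \cite{Kumar}. If the string
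coupling vanishes quickly enough at late times, the infinite future of the
Einstein frame can become a regular surface of the string frame. The metric
can then be continued through this ``instanton-like singularity,'' and the
horizon disappears. The example in \cite{Kumar} was not derived from field
equations, and the existence of such backgrounds was left as a problem.

Several related developments bear on this problem. Bronnikov
\cite{Bronnikov} found conditions under which a singularity of a static,
spherical Einstein frame solution becomes a regular surface in Jordan
frame. Singularity and splitting theorems have been proved directly in
Jordan frame \cite{GW,WW,LMO}; there, completeness in the different frames
enters through separate hypotheses or through a bound on the dilaton.
Herderschee and Wall \cite{HW} bounded scalar excursions along light rays
in terms of the expansion. Finally, a globally hyperbolic metric has no
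continuous extension if it is timelike complete \cite{GLS}. That criterion
does not help here, since the string frame of an accelerating universe can
be timelike incomplete.

We will settle the problem for matter obeying the null energy condition.
For every frame whose Weyl factor is a steeper exponential of the dilaton
than that of the string frame, we give an exact solution in which the
horizon is removed (Theorem 1). For the string frame and all shallower
frames, we show that complete horizon generators stay complete (Theorem 2)
and that the metric cannot be continued, even at low regularity (Theorem
3). The last two results are the main ones, and they use no symmetry.

Our analysis is classical, and it does not say whether string theory has
solutions with horizons. Nor does it exclude a quantum passage through a
singularity at which the metric degenerates. It concerns the mechanism of
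\cite{Kumar}, in which the string frame metric survives the passage.

\section{Removing the Horizon}

Let $D\ge3$ and $n=D-2$. In units with $8\pi G=1$, the Einstein frame
action is
\be
S=\int d^Dx\sqrt{-g}\left(\frac12R-\frac2n(\partial\Phi)^2-V\right)+S_m .
\label{action}
\ee
The potential and the dilaton couplings in $S_m$ are arbitrary. Contracting
Einstein's equations with a null vector $k$ gives
\be
R_{kk}=\frac4n(k\cdot\partial\Phi)^2+T_{kk},
\label{einstein}
\ee
where $T_{\mu\nu}$ comes from $S_m$. By the null energy condition we mean
$T_{kk}\ge0$. It holds for scalars and form fields with standard kinetic
terms, whatever their potential. We consider the frames
\be
\tg=e^{2\psi}g,\qquad \psi=\frac{2\beta}{n}\,\Phi .
\label{frames}
\ee
The Einstein frame is $\beta=0$ and the string frame is $\beta=1$.

The example of \cite{Kumar}, taken in $D=10$, is de Sitter space,
\be
ds^2=\frac{-dT^2+d\Omega_{D-1}^2}{\cos^2T},\qquad e^\Phi\propto\cos^4T .
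\label{dS}
\ee
Its string frame metric is a slab of the Einstein static universe. But de
Sitter space has $R_{kk}=0$, so (\ref{einstein}) requires
$T_{kk}=-8\tan^2T$ when $k^T=1$. The example therefore needs unboundedly
negative null energy. In a steeper frame one can do without it.

\begin{theorem}
For every $D\ge3$ and $|\beta|>1$ there is a potential for which
(\ref{action}), with $S_m=0$, has a globally hyperbolic, timelike and null
complete solution with the following properties. Every observer has an
event horizon, and the metric (\ref{frames}) continues analytically to the
whole Einstein static universe, which has none.
\end{theorem}

\begin{proof}
We choose the geometry first and read off the potential, as in \cite{EM}.
Put $\kappa=\beta^2/(\beta^2-1)>1$ and $\xi=T/\sqrt\kappa$. For
$|\xi|<\pi/2$ take
\be
ds^2=a^2(-dT^2+d\Omega_{D-1}^2),\qquad
a^{-1}=e^{2\beta\Phi/n}=\cos^\kappa\xi ,
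\label{sol}
\ee
\be
V=\frac n2\left[(n\kappa+1)\,e^{4\Phi/(n\beta)}
-n(\kappa-1)\,e^{4\beta\Phi/n}\right].
\ee
With ${\cal H}=a'/a$, Einstein's equations are
\be
n({\cal H}^2-{\cal H}'+1)=\frac4n\Phi'^2,\qquad
\frac{n(n+1)}2({\cal H}^2+1)=\frac2n\Phi'^2+a^2V .
\ee
Using $\kappa/\beta^2=\kappa-1$, one finds
\begin{gather*}
{\cal H}=\sqrt\kappa\tan\xi,\qquad {\cal H}'=1+\tan^2\xi,\qquad
\frac4n\Phi'^2=n(\kappa-1)\tan^2\xi,\\
a^2V=\frac n2\left[(n\kappa+1)\tan^2\xi+n+1\right],
\end{gather*}
so both equations hold. The dilaton equation follows from the Bianchi
identity for $T\ne0$, and by continuity at $T=0$.

Since $\kappa>1$, both $\int a\,dT$ and $\int a^2dT$ diverge at each end,
which gives completeness. Since the remaining conformal time is finite,
every observer has a horizon. Finally $\tg=-dT^2+d\Omega^2_{D-1}$, in which
$T$ may be given any real value.
\end{proof}

As in \cite{Kumar}, it is the metric which is continued, while the dilaton
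diverges at the junction. For $\beta\to\infty$, the metric and Weyl factor
in (\ref{sol}) become those of (\ref{dS}). For $\beta\to1$ the junction at
$T=\pi\sqrt\kappa/2$ recedes to infinity, $a\to e^{T^2/2}$, and no horizon
is left to remove.

Part of the mechanism does survive at $\beta=1$. Consider a flat universe
with $a=t^s$, $s>1$, driven by a dilaton rolling to weak coupling in an
exponential potential. Equation (\ref{einstein}) gives
$e^\psi\propto t^{-\sqrt s}$, so a comoving observer reaches the end of
time in finite string frame proper time. However, the string frame affine
length of a light ray is
\be
\int e^{2\psi}a\,dt\;\propto\;\int t^{(\sqrt s-1)^2}\,\frac{dt}{t}=\infty .
\ee
This suggests that the obstruction should be sought along null geodesics.

\section{Instanton-Like Singularities}

From now on $g$ and $\psi$ are smooth on a space-time $M$. We call the
frame $\tg=e^{2\psi}g$ {\it admissible} if
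\be
R_{kk}\ge n\,(k\cdot\partial\psi)^2\qquad\hbox{for all null }k .
\label{adm}
\ee
The Weyl transformation of the Ricci tensor gives the identity
\be
\tilde R_{kk}+n\,k^\mu k^\nu\tilde\nabla_\mu\tilde\nabla_\nu\psi
=R_{kk}-n\,(k\cdot\partial\psi)^2 .
\label{BE}
\ee
In string frame the left side is the null component of the one-loop beta
function of the metric and dilaton background (see \cite{PvdS}). It is also
the Bakry--\'Emery tensor studied in \cite{GW,WW}.

By (\ref{einstein}), the null energy condition makes every frame
(\ref{frames}) with $|\beta|\le1$ admissible. This covers the external part
of the ten-dimensional string metric in an unwarped compactification, with
$\Phi$ the $D$-dimensional dilaton. More generally, if
$R_{kk}\ge G_{IJ}(k\cdot\partial\phi^I)(k\cdot\partial\phi^J)$ for moduli
$\phi^I$, then any $\psi(\phi)$ with $|\nabla\psi|_G^2\le1/n$ is
admissible. This is the bound proposed in \cite{species} for the logarithm
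of the species scale. Where it holds, our results also apply to the metric
measured in species units.

\subsection{The Length of a Horizon}

Call a future-inextendible null geodesic a {\it ray} if it is achronal
within some open set containing it. This notion is the same in all frames.
A ray has no conjugate points (\cite{HE}, Proposition 4.5.12). In a
globally hyperbolic space-time, the event horizon of any observer is
generated by rays.

\begin{theorem}
Let $\tg$ be admissible. Let $\gamma$ be a null geodesic of $g$, with
affine parameter $\lambda\in[0,\infty)$ and no point conjugate to
$\gamma(0)$. Then for $0<\lambda_1<\lambda_2$,
\be
\int_{\lambda_1}^{\lambda_2}\left|\frac{d\psi}{d\lambda}\right|d\lambda
\;\le\;\frac12\ln\frac{\lambda_2}{\lambda_1}+1 ,
\label{bound}
\ee
and $\gamma$ has infinite affine length in $\tg$. In particular, a ray
which is complete in Einstein frame is complete in every admissible frame.
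\end{theorem}

\begin{proof}
Let $\theta=nu$ be the expansion of the light cone of $\gamma(0)$. It is
smooth for $\lambda>0$. The Raychaudhuri equation and (\ref{adm}) give
\be
u'\le-u^2-\psi'^2 .
\label{ray}
\ee
If $u$ were ever negative it would diverge at finite $\lambda$, so $u\ge0$.
If $u(\lambda)>0$, then $u>0$ and $(1/u)'\ge1$ on $(0,\lambda]$, so
$u\le1/\lambda$. Thus $v=\lambda u$ lies in $[0,1]$. From (\ref{ray}),
\be
\lambda v'\le v-v^2-(\lambda\psi')^2
=\tfrac12-|\lambda\psi'|-\left(v-\tfrac12\right)^2
-\left(|\lambda\psi'|-\tfrac12\right)^2 .
\ee
Hence $|\psi'|\le1/(2\lambda)-v'$, which integrates to (\ref{bound}).
It follows that
$e^{2\psi(\lambda)}\ge e^{2\psi(\lambda_1)-2}\lambda_1/\lambda$ for
$\lambda\ge\lambda_1$. The affine parameter of $\tg$ is
$\tl=\int e^{2\psi}d\lambda$, and it diverges at least logarithmically.
\end{proof}

Inequality (\ref{ray}) is also the starting point of \cite{HW}, whose bound
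reads $|\Delta\psi|\le\frac12|\Delta\ln\theta|$ in our notation. We need
the affine form (\ref{bound}) because $\theta$ can decay much faster than
$1/\lambda$.

The coefficient $\frac12$ cannot be lowered. Flat space with a null linear
dilaton is an exact string background \cite{CSV}, and toward weak coupling
it has $\psi=-\frac12\ln\lambda+O(1)$. Any larger coefficient would have
allowed $\int e^{2\psi}d\lambda$ to converge. This is why the threshold
falls exactly at the string frame.

\subsection{Continuing the Metric?}

An instanton-like singularity may carry new sources, so we should not
require the metric to be smooth there. By an {\it extension} of $\tg$ we
mean a smooth isometric embedding of $(M,\tg)$ as an open subset of a
manifold with a continuous Lorentzian metric. We call it a
{\it continuation} if some future-directed timelike curve leaves $M$, and we
call the first point of such a curve outside $M$ an {\it exit point}.

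We say that $M$ has a {\it regular spacelike future infinity} if a Weyl
rescaling $\bar g$ of $g$ extends smoothly to a larger space-time in which
\begin{itemize}
\item $M=\{T<0\}$, where $T$ is smooth and, near ${\cal I}=\{T=0\}$, has
timelike gradient and increases to the future;
\item every future-inextendible timelike curve of $M$ ends on ${\cal I}$.
\end{itemize}
This includes every FLRW universe with an event horizon, as well as
asymptotically de Sitter space-times with a smooth future boundary on which
all observers end.

\begin{theorem}
Let $(M,g)$ be globally hyperbolic and future null complete, and let $\tg$
be admissible.
\begin{enumerate}
\item[(a)] There is no continuation of $\tg$ with a locally Lipschitz metric.
\item[(b)] There is no continuation whose metric has locally
square-integrable first derivatives and for which $e^\psi$ has a limit in
$[0,\infty]$ at each exit point.
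\item[(c)] If $M$ has a regular spacelike future infinity, there is no
continuation at all.
\end{enumerate}
\end{theorem}

In an extension of any of these types, then, no worldline or timelike
signal starting in $M$ can leave $M$. The events of $M$ in the
chronological past of an observer are the same as before, and so is the
horizon.

Case (a) allows the delta-function curvature of a thin spacelike brane.
Case (b) allows any continuous metric in the Geroch--Traschen class, the
standard setting for distributional curvature \cite{GT}. Cases (a) and (c)
assume nothing about the limiting behavior of the dilaton.

All three proofs use a result of Sbierski (\cite{Sbierski}, Proposition
2.2). Around any exit point of a globally hyperbolic space-time there is a
coordinate box $(t,\bx)$ in which $\tg_{\mu\nu}$ is as close to
$\eta_{\mu\nu}$ as we wish, and a Lipschitz function $f$, such that
\be
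U=\{t<f(\bx)\}\subset M ,
\ee
while the graph $\Sigma=\{t=f(\bx)\}$ consists of exit points. Here $t$
increases to the future. We arrange that the coordinate speed of light lies
between $\frac12$ and $2$. Norms will be Euclidean coordinate norms,
$\Gamma$ will denote the Christoffel symbols of $\tg$ on $U$, and a
subscript on $I^\pm$ or $J^\pm$ will show where the curves are required to
lie. We need two further facts.

{\it Compactness.} Causal curves in $U$ between two compact subsets of $U$
near a point of $\Sigma$ remain in a compact subset of $U$. Indeed, global
hyperbolicity confines them to a compact subset of $M$, which is disjoint
from $\Sigma$, and the speed limit keeps them away from the walls of the
box. By the limit curve theorem, the causal relation of $U$ is closed in
this region.

{\it Liouville's theorem.} The null geodesic flow of $\tg$ preserves the
measure
\be
d\mu=\sqrt{-\tg}\;d^Dx\,\frac{d^{D-1}{\bf k}}{|{\bf k}|}
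\ee
on future null vectors, where ${\bf k}$ is the spatial part of $k$ in an
orthonormal frame. Since $D\ge3$, the set $\{x\in U,\ |k|\le2\}$ has finite
measure.

\subsection{Thin Branes}

We prove (a) by constructing a ray of finite length in $\tg$.

Move the origin to a point $p\in\Sigma$ at which $f$ is differentiable, and
choose a unit spatial vector ${\bf e}$ with $df_p({\bf e})\ge0$. For small
$\epsilon$ the segment
\be
P(r)=(-\epsilon,\;r\epsilon\,{\bf e}),\qquad 0\le r\le3 ,
\ee
lies in $U$. Let $q_j=(-1/j,{\bf 0})$ with $1/j<\epsilon$, and let $r_j$ be
the largest $r$ for which $P(r)\in J_U^-(q_j)$. It exists because
$P(0)\in J_U^-(q_j)$ and the causal relation is closed. The speed limit
gives $r_j\le2$.

The point $x_j=P(r_j)$ is not in the open set $I_U^-(q_j)$, since $r_j$ is
maximal. The causal curve from $x_j$ to $q_j$ is therefore a null geodesic
$\gamma_j$, achronal in $U$. Parameterize it affinely for $\tg$, with
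$k^0=1$ at $x_j$. The geodesic equation gives
$|d\ln k^0/dt|\le5|\Gamma|$. As $\Gamma$ is bounded near $p$, the affine
lengths $L_j$ of the $\gamma_j$ are bounded.

Pass to a subsequence for which the initial data converge and $L_j\to L$.
Let $\gamma:[0,L_*)\to M$ be the maximal geodesic of $\tg$ with the
limiting data. If $L_*>L$, then $q_j=\gamma_j(L_j)$ converges to
$\gamma(L)\in M$, whereas $q_j\to p\notin M$. So $L_*\le L<\infty$.

Each point of $\gamma$ is a limit of points of the $\gamma_j$ and is not on
$\Sigma$, so $\gamma$ lies in $U$. It is achronal in $U$, because the
$\gamma_j$ are and the chronological relation is open. Thus $\gamma$ is a
ray. It is complete in $g$ by hypothesis, so Theorem 2 gives $L_*=\infty$,
a contradiction. \qed

\subsection{Vanishing Coupling}

We prove (b) in two steps. Completeness forces $e^\psi$ to vanish on
$\Sigma$, and admissibility forbids it to.

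{\it Step 1.} Suppose that the limit of $e^\psi$ is nonzero at some point
of $\Sigma$. Then $\psi$ is bounded below nearby. No null geodesic can
reach this part of $\Sigma$ at finite $\tl$, since
$\lambda=\int e^{-2\psi}d\tl$ would be finite too.

In this part of $\Sigma$, choose an origin $p$ at which $f$ is
differentiable and
\be
\int_{U\cap B_\epsilon(p)}|\Gamma|\,d^Dx=o(\epsilon^{D-1}) .
\label{density}
\ee
Almost every point of $\Sigma$ will do, since for any locally integrable
function (\ref{density}) fails only on a set of zero $(D-1)$-dimensional
Hausdorff measure (\cite{EG}, Section 2.4.3).

Let $\ell=dt-df_p$. Since $\partial_t$ is a sum of two future null vectors,
there is a future null vector $k_0$ at $p$ with $|k_0|=1$ and
$\ell(k_0)>0$. Fix $0<c<\frac14$ such that $\ell>0$ on the closed ball of
radius $5c$ about $k_0$. Consider the beam
\be
A_\epsilon=\{(x,k):\ k\hbox{ null},\ |x+\epsilon k_0|<c\epsilon,\
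|k-k_0|<c\}.
\ee
For small $\epsilon$ it starts in $U$, and the ball
$|x-\epsilon k_0|\le5c\epsilon$ lies above $\Sigma$. Continuity of the
metric gives $\mu(A_\epsilon)\ge c'\epsilon^D$ with $c'>0$.

As long as $|k-k_0|\le2c$ and $\tl\le2\epsilon$, a geodesic of the beam
obeys
\be
|x(\tl)-(\tl-\epsilon)k_0|\le5c\epsilon .
\ee
If this lasted until $\tl=2\epsilon$, the geodesic would have reached
$\Sigma$, which is impossible. So there is a first $\tau<2\epsilon$ at
which $|k-k_0|=2c$. Until then the geodesic lies in $U\cap B_{3\epsilon}$
and has $|k|\le2$, so the geodesic equation gives
$c\le4\int_0^\tau|\Gamma|\,d\tl$. Integrating over the beam, and using
Liouville's theorem at each value of $\tl$, we get
\be
c\,c'\epsilon^D\le C\epsilon\int_{U\cap B_{3\epsilon}}|\Gamma|\,d^Dx
=o(\epsilon^D).
\ee
This is false for small $\epsilon$. Hence $\psi\to-\infty$ everywhere on
$\Sigma$.

{\it Step 2.} We sum (\ref{BE}) over null directions to obtain an elliptic
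inequality. Let $e_0,\dots,e_{D-1}$ be the $\tg$-orthonormal frame obtained
from the coordinate basis by the Gram--Schmidt process, and set
\be
h^{\mu\nu}=\sum_{i,\pm}(e_0\pm e_i)^\mu(e_0\pm e_i)^\nu
=2(D-1)e_0^\mu e_0^\nu+2\sum_ie_i^\mu e_i^\nu .
\ee
This matrix is bounded and uniformly positive definite. It is a smooth
function of $\tg_{\mu\nu}$, so $|\partial h|\le C|\Gamma|$. Since each
$e_0\pm e_i$ is null, admissibility gives
$h^{\mu\nu}(\tilde R_{\mu\nu}+n\tilde\nabla_\mu\tilde\nabla_\nu\psi)\ge0$.
Writing the terms with second derivatives as a divergence, we find on $U$
\be
\partial_\mu\left(n\,h^{\mu\nu}\partial_\nu\psi+W^\mu\right)
\ge-C\left(|\Gamma|^2+|\Gamma||\partial\psi|\right),
\label{elliptic}
\ee
where
$W^\rho=h^{\mu\nu}\Gamma^\rho_{\mu\nu}-h^{\mu\rho}\Gamma^\nu_{\nu\mu}$
obeys $|W|\le C|\Gamma|$.

We now use a logarithmic estimate of the kind familiar from elliptic theory
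\cite{Moser}. Take a small ball about a point $p\in\Sigma$ in which
$w=-\psi\ge1$. Let $\chi\ge0$ be a smooth cutoff supported in this ball and
equal to one near $p$. Multiply (\ref{elliptic}) by $\chi^2F$, where
\be
F=\max\left(\frac1w-\frac1N,\;0\right).
\ee
By Step 1 this Lipschitz test function has compact support in $U$, so
integration by parts produces no boundary term. On $\{w<N\}$ we have
$F\le1/w\le1$ and $\partial F=\partial\psi/w^2$. With
$Z=|\partial\ln w|$, it follows that
\be
\int_{w<N}\chi^2Z^2\le C\int_{w<N}
\Big[\chi Z\big(\chi|\Gamma|+|\partial\chi|\big)
+\chi|\partial\chi||\Gamma|+\chi^2|\Gamma|^2\Big].
\ee
Absorbing the terms linear in $Z$ by Young's inequality, and then letting
$N\to\infty$, we obtain
\be
\int_U\chi^2|\partial\ln w|^2\le
C\int_U\left(|\partial\chi|^2+\chi^2|\Gamma|^2\right)<\infty .
\label{log}
\ee
By Fubini's theorem, $\partial_t\ln w$ is integrable up to $\Sigma$ on
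almost every line of constant $\bx$ near $p$. On these lines $w$ stays
finite, which contradicts Step 1. \qed

This proof tolerates some negative energy. Suppose that (\ref{adm}) is
weakened to $R_{kk}\ge n(k\cdot\partial\psi)^2-E|k|^2$ with $E\ge0$. Step 1
is unchanged, and (\ref{log}) only acquires a term $C\int_U\chi^2E$. A
continuation of type (b) thus requires a violation of the null energy
condition which is not integrable near any point of $\Sigma$. The
$\tan^2T$ found below (\ref{dS}) is an instance.

This also limits what $\alpha'$ corrections can do. In the sigma model
scheme, the corrections to
$\tilde R_{\mu\nu}+2\tilde\nabla_\mu\tilde\nabla_\nu\Phi$ at each order are
polynomials in the curvature, the three-form and their derivatives, and do
not involve $\Phi$ \cite{Tseytlin}. If the string frame metric and
three-form continue smoothly, they give a bounded $E$. Under that
assumption, (b) holds to any finite order in $\alpha'$ in the tree-level
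NS-NS sector.

\subsection{Continuous Metrics}

To prove (c) we first show that $U$ contains the entire future of some
event. We then show that a region of finite volume cannot hold a beam of
complete light rays.

{\it Step 1.} Let $\gamma_\bx$ be the line of constant $\bx$ in $U$. It is
timelike and future-inextendible in $M$, so it has an endpoint
$b(\bx)\in{\cal I}$. Near any $b\in{\cal I}$, in coordinates regular for
$\bar g$, a causal curve in $M$ starting at $z$ has coordinate length at
most $C|T(z)|$. Hence
\be
J^+_M(z)\ \hbox{ shrinks to }b\ \hbox{ as }z\to b .
\label{shrink}
\ee
Choose a $\bar g$-convex neighborhood ${\cal N}$ of $b({\bf 0})$ on which
$T$ is a time function. Take $y\in\gamma_{\bf 0}$ so late that the closure
of $J_M^+(y)$ lies in ${\cal N}$. Points of a convex neighborhood which are
joined in it by a null geodesic are not joined in it by a timelike curve.
Therefore every null geodesic in $J^+_M(y)$ is achronal in $M$.

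Let $O$ be a small ball about ${\bf 0}$ such that each $\gamma_\bx$ with
$\bx\in O$ enters $I_U^+(y)$. We take $y$ late enough, and $O$ small
enough, for the compactness property to apply. For
$q\in\gamma_\bx\cap I^+_U(y)$ we claim that
\be
I_M^+(y)\cap I_M^-(q)=I_U^+(y)\cap I_U^-(q).
\label{diamond}
\ee
(An identity of this kind is used for the Schwarzschild interior in
\cite{Sbierski}.) The left side is connected, since each of its points can
be moved along a timelike curve into a small past cone of $q$. The right
side is a nonempty open subset of it. A limit point $z$ of this subset lies
in $J_U^+(y)\cap J_U^-(q)$, by compactness. If $z$ is not in the right
side, then it is joined to $y$ or to $q$ by a null geodesic. That geodesic
is achronal in $M$, so $z$ is not in the left side either. The subset is
therefore also closed, which proves (\ref{diamond}).

We will use (\ref{diamond}) in the following form. Suppose that
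$z\in I_M^+(y)$ and that a timelike curve from $z$ ends at $b(\bx)$, with
$\bx\in O$. The open set $I^+_{\cal N}(z)$ contains $b(\bx)$, and hence all
late points $q$ of $\gamma_\bx$. The connecting curves have $T<0$, so they
lie in $M$. Thus
\be
z\in I_U^-(q)\qquad\hbox{for all late }q\in\gamma_\bx .
\label{seen}
\ee

The map $b:O\to{\cal I}$ is continuous. Indeed, given $z\in\gamma_\bx$, all
sufficiently close lines $\gamma_{\bx'}$ enter $I_U^+(z)$, and
(\ref{shrink}) applies. It is also injective. If $b(\bx')=b(\bx)$, apply
(\ref{seen}) to later and later points $z\in\gamma_{\bx'}$. The speed limit
gives
\be
|\bx-\bx'|\le2\big(f(\bx)-f(\bx')\big).
\ee
The same holds with $\bx$ and $\bx'$ exchanged, so $\bx=\bx'$.

By invariance of domain, $b(O)$ is an open neighborhood of $b({\bf 0})$ in
${\cal I}$. By (\ref{shrink}), there is a point $y'\in\gamma_{\bf 0}$ later
than $y$ such that all future-inextendible timelike curves from $y'$ end in
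$b(O)$. Now (\ref{seen}) shows that $I_M^+(y')\subset U$.

{\it Step 2.} Let $A$ be a set of future null vectors based in
$I_M^+(y')$, with $0<\mu(A)<\infty$. The corresponding geodesics are rays,
so by Theorem 2 they exist for all $\tl\ge0$. They remain in $U$, where $t$
is bounded, and so
\be
\int_0^\infty|k|\,d\tl\le\sqrt5\int dt<\infty .
\label{redshift}
\ee
Let $C_m$ be an increasing sequence of compact sets exhausting $M$, and put
\be
K_m=\{(x,k):\ x\in U\setminus C_m,\ |k|\le1\}.
\ee
These sets have finite measure and decrease to the empty set, so
$\mu(K_m)\to0$.

By global hyperbolicity, each geodesic eventually leaves $C_m$ for good. By
(\ref{redshift}), it has $|k|>1$ only for a finite affine time. The
fraction of $[0,\Lambda]$ which it spends in $K_m$ therefore tends to one
as $\Lambda\to\infty$. Write $\varphi_{\tl}$ for the geodesic flow. As in
the Poincar\'e recurrence theorem, invariance of $\mu$ (with dominated
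convergence) gives
\be
\mu(A)=\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda
\mu\big(\varphi_{\tl}(A)\cap K_m\big)\,d\tl\;\le\;\mu(K_m).
\ee
For large $m$ this contradicts $\mu(A)>0$. \qed

\section{Conclusions}

Whether a change of frame can remove a cosmological horizon depends on the
steepness of the Weyl factor. With the null energy condition, and within
the classes of Theorem 3, it can happen in the frame (\ref{frames}) exactly
when $|\beta|>1$. For the Jordan frame of four-dimensional Brans--Dicke
theory, where $\beta^2=1/(2\omega+3)$, this is the range
$-\frac32<\omega<-1$. The string value $\omega=-1$ just misses it. An
observer may reach the end of time in finite string frame proper time, but
the light rays which form the horizon still have infinite length.

The proofs use completeness only for null geodesics which end on the
proposed junction. In (a) and (b), singularities elsewhere, such as those
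inside black holes, therefore do not affect the conclusion there.

Two questions remain. We have not treated a merely continuous continuation
when future infinity is also irregular, although Theorem 2 still applies to
the horizon in that case. More importantly, string theory might supply a
non-integrable violation of the null energy condition, or a way to
propagate through a degenerate metric. Outside the irregular case just
mentioned, an S-matrix defined by going past the end of time would have to
rely on one of these.

\end{document}
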